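\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cs}{\C^\times}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\subs}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE\bf The $K(\pi,1)$ problem for unimodular toric
\smallskip\\ arrangements with torsion-free parameters}
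\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
A real affine arrangement with integral normal vectors has a multiplicative complexification, which is an arrangement of hypersurfaces in an algebraic torus. When the normal vectors are unimodular, we prove that the complement is aspherical if and only if it is an iterated bundle of punctured lines, and we give a greedy procedure that decides whether it is. In particular, this solves the $K(\pi,1)$ problem, in every rank, for the hyperplane arrangements consisting of the coordinate hyperplanes and any finite set of hyperplanes $x_i=gx_j$ with $g>0$.
\end{quote}
}

\section{Statement}\label{statement}

Fix a $d$-dimensional real vector space $V$ and a lattice $L$ in its dual. Let $\Phi=-\Phi$ be a finite set of nonzero elements of $L$, which we call {\em directions}. We assume throughout that $\Phi$ is {\em unimodular}: every linearly independent subset of $\Phi$ extends to a basis of $L$. For each $\alpha\in\Phi$, choose a nonempty finite set $S_\alpha\subs\R$ of {\em parameters}, with $S_{-\alpha}=-S_\alpha$, and put $S_\alpha=\emptyset$ for $\alpha\notin\Phi$. The hyperplanes
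$$\{\alpha=s\},\qquad \alpha\in\Phi,\ s\in S_\alpha,$$
form an affine arrangement $\A$ in $V$. Besides the usual complexified complement $\M(\A)$, it has a multiplicative one,
$$\T(\A):=\{x\in\Hom(L,\Cs)\mid x(\alpha)\neq e^s\text{ for all }\alpha\in\Phi,\ s\in S_\alpha\}.$$
Translating $\A$ only translates $\T(\A)$, so the choice of origin in $V$ does not matter. We will determine exactly when $\T(\A)$ is aspherical.

A {\em flat} of $\A$ is a nonempty intersection of its hyperplanes. Call a direction $\beta$ {\em modular} if every flat meets one of the hyperplanes $\{\beta=s\}$ with $s\in S_\beta$. When $\Phi$ spans, this says that these parallel hyperplanes contain all the vertices of $\A$. For $t\in\R$, the {\em slice} $\A_t$ in the direction $\beta$ is the arrangement cut out on $\{\beta=t\}$ by the hyperplanes that are not parallel to it. It is unimodular with respect to $L/\Z\beta$, since an independent set of its directions lifts to a subset of $\Phi$ that remains independent when $\beta$ is added. We say that $\A$ is {\em sliceable} if it is empty, or if it has a modular direction $\beta$ such that $\A_t$ is sliceable for some $t\notin S_\beta$. Similarly, an {\em iterated bundle of punctured lines} is either a point, or the total space of a locally trivial bundle over the complement of a finite set in $\Cs$ whose fiber is an iterated bundle of punctured lines.

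Finally, the {\em width} of a direction $\alpha$ is $w(\alpha)=\max S_\alpha-\min S_\alpha$. A direction is {\em widest} if it has maximal width and, subject to this, as many parameters as possible.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\T(\A)$ is aspherical.
\item[(ii)] $\A$ is sliceable.
\item[(iii)] $\T(\A)$ is an iterated bundle of punctured lines.
\end{enumerate}
More precisely, let $\beta$ be any widest direction and let $t\notin S_\beta$. Then $\T(\A)$ is aspherical if and only if $\beta$ is modular and $\T(\A_t)$ is aspherical.
\end{theorem}

Thus asphericity is decided in at most $d$ steps, with no backtracking. By Lemma \ref{isotopy}, the theorem also covers every unimodular toric arrangement $\{x(\alpha)=g\}$ whose constants $g$ generate a torsion-free subgroup of $\Cs$.

\begin{corollary}\label{comb}
Whether $\T(\A)$ is aspherical depends only on the poset of flats of $\A$. If it is aspherical, then so is $\T(\A^H)$ for the restriction $\A^H$ to any $H\in\A$.
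\end{corollary}

The vectors $e_i-e_j$ in $\Z^n$ are unimodular, and for these directions $\T(\A)$ is the complement of an arrangement of linear hyperplanes. Let $\Gamma$ be a torsion-free subgroup of $\Cs$, such as the positive real numbers, and choose finite subsets $\Gamma_{ij}=\Gamma_{ji}^{-1}$ of $\Gamma$ for $i\neq j$. Let $\B$ be the arrangement in $\C^n$ with hyperplanes
\begin{equation}\label{gain}
x_i=0\quad(1\leq i\leq n)\qquad\text{and}\qquad x_i=gx_j\quad(g\in\Gamma_{ij}).
\end{equation}

\begin{corollary}\label{hyperplanes}
Suppose that some $\Gamma_{ij}$ is nonempty. Then $\B$ is $K(\pi,1)$ if and only if there is a pair $a,b$ with $\Gamma_{ab}\neq\emptyset$ such that
\begin{enumerate}
\item[(a)] $\Gamma_{ai_1}\Gamma_{i_1i_2}\cdots\Gamma_{i_kb}\subs\Gamma_{ab}$ whenever $a,i_1,\ldots,i_k,b$ are distinct, and
\item[(b)] the arrangement induced on $x_a=\tau x_b$, for very general $\tau$, is $K(\pi,1)$.
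\end{enumerate}
In that case every restriction of $\B$ is $K(\pi,1)$. If all the $\Gamma_{ij}$ are nonempty, then $\B$ is $K(\pi,1)$ if and only if it is supersolvable.
\end{corollary}

The arrangement in (b) is again of the form \eqref{gain}, with one variable fewer, so this is a complete recursive criterion.

\begin{remark}
The complex of Salvetti \cite{Sa} and the nonhausdorff model of Proudfoot \cite{Pr} both recover the weak homotopy type of a complexified complement from the real picture. The $K(\pi,1)$ problem asks how to tell from that picture whether the complement is aspherical. Known sufficient conditions cover simplicial arrangements \cite{De}, supersolvable arrangements \cite{FR1,Te} and their toric analogues \cite{BD}, and reflection arrangements \cite{PS,Op}; see also \cite{GH}. The known necessary conditions, including the recent ones of Yoshinaga \cite{Yo} and M\"ucksch \cite{Mu}, are collected in \cite{Mu}. The two kinds of condition are seldom known to meet. The classical case in which they do is that of graphic arrangements, which are $K(\pi,1)$ exactly when the graph is chordal. This is the case $\Gamma=\{1\}$ of \eqref{gain}. For nontrivial $\Gamma$, these are arrangements of gain graphs, whose freeness is studied in \cite{STT}. Corollary \ref{hyperplanes} also answers, for this class, the question of whether asphericity passes to restrictions \cite[Problem 1.5]{Mu}.
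\end{remark}

\begin{remark}
Condition (a) says that the flat $x_a=x_b=0$ is modular. That modular flats give fiber bundles is due to Terao \cite{Te}, Paris \cite{Pa}, and Falk and Proudfoot \cite{FP}, and the implication from (ii) to (iii) is a toric version of their result. The new content of Theorem \ref{main} is that in our setting there is no other source of asphericity. Our two obstructions are modeled on the simple triangle and the arrangement $X_2$ of Falk and Randell \cite{FR2}. To expose the first one we deform the parameters, as in Randell's isotopy theorem \cite{Ra}. We do not solve the $K(\pi,1)$ problem for arbitrary real arrangements: the proof uses both the unimodularity of the directions and the ordering of the parameters.
\end{remark}

\begin{remark}
Let $n\geq3$ and $k\geq1$, and suppose that $q\in\Cs$ is not a root of unity. The multiplicative Shi and Catalan arrangements have $\Gamma_{ij}=\{q^r\mid -k<r\leq k\}$ and $\Gamma_{ij}=\{q^r\mid -k\leq r\leq k\}$, respectively, for $i<j$. No pair satisfies (a), so none of them is $K(\pi,1)$. The Shi case with $n=3$ and $k=1$ is the counterexample of Edelman and Reiner \cite{ER} to Saito's conjecture. The two complexifications do behave differently. For the Catalan arrangement $\A$ with $n=3$ and $k=1$, the cone over its essentialization is simplicial, so $\M(\A)$ is aspherical while $\T(\A)$ is not.
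\end{remark}

Both of our obstructions rest on the following observation. The space $\T(\A)$ is a smooth affine variety of dimension $d$, so it has the homotopy type of a complex of dimension at most $d$ \cite{AF}. Hence
\begin{equation}\label{rank}
\text{if $\T(\A)$ is aspherical, then its fundamental group does not contain $\Z^{d+1}$.}
\end{equation}
We will produce abelian subgroups from meridians. Given a chamber of a real arrangement and one of its walls, the {\em meridian} of the wall is the loop that starts in the chamber, runs to a point near the interior of the facet, circles the complexified wall once positively, and returns. Suppose that a face of codimension two lies on only two hyperplanes. Near such a face the complement is a product of two punctured discs and a ball. Therefore the two meridians commute, and a half turn around one wall carries the meridian of the other wall to the corresponding meridian of the adjacent chamber.

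\begin{example}\label{rectangle}
We end this section with one small arrangement, which will be needed at the last step of the proof. Let $d=2$, let $u,v$ be a basis of $L$, let $c'<0<c$, and let $\A$ consist of the six lines given by
$$S_u=\{0,c\},\qquad S_v=\{c',0\},\qquad S_{u+v}=\{c',c\}.$$
We claim that $\T(\A)$ is not aspherical.

In the coordinates $y=x(u)$ and $z=x(v)^{-1}$, the space $\T(\A)$ is the complement of eight real lines in $\C^2$: the two axes, and one line for each member of $\A$. Taking logarithms identifies the picture in the positive quadrant with $\A$. There are two triple points, $p=(c,0)$ and $q=(0,c')$, and all other vertices of $\A$ are double. The points $p$ and $q$ are opposite corners of the rectangular chamber $(0,c)\times(c',0)$, where we place the base point. Let $a,b,a',b'$ be the meridians of its walls $u=c$, $v=0$, $u=0$, $v=c'$, in that order. The first two walls pass through $p$, and the last two pass through $q$.

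The local fundamental group at a triple point is $F_2\times\Z$, where the free factor may be generated by the meridians of the two walls of any adjacent chamber. Let $N_p$ and $N_q$ be the images in $\pi_1(\T(\A))$ of the commutator subgroups of the two local groups. Across the wall $v=0$ lies the triangular chamber with vertices $p$, $(0,0)$, and $(0,c)$. Transport its three meridians to the base point by a half turn. The vertices $(0,0)$ and $(0,c)$ are double, so the meridian of its wall $u=0$ becomes $a'$, and it commutes with the other two. These two generate a subgroup containing $N_p$. Hence $a'$ centralizes $N_p$. The triangles across the other three walls of the rectangle show in the same way that $b'$ centralizes $N_p$, and that $a$ and $b$ centralize $N_q$.

It follows that $[a,b]\in N_p$ commutes with $[a',b']\in N_q$. Since $a$ normalizes $N_p$ and $a'$ centralizes it, the commutator $[a,a']$ centralizes $N_p$; symmetrically, it centralizes $N_q$. Thus
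$$[a,b],\qquad [a',b'],\qquad [a,a']$$
commute with each other. Filling in all lines except the three through $p$ kills the second and third of these elements, and leaves the first of infinite order. The three lines through $q$ isolate the second element in the same way, and the two lines $y=1$ and $y=e^c$ isolate the third. So they generate $\Z^3$, and the claim follows from \eqref{rank}.
\end{example}

\section{Proof}\label{proof}

Write $T=\Hom(L,\Cs)$, and let $\exp:V^\C\to T$ be given by $\exp(u)(\alpha)=e^{\alpha(u)}$. We start with a standard consequence of unimodularity.

\begin{lemma}\label{signs}
Let $\alpha_1,\ldots,\alpha_m\in\Phi$ be independent, and let $\gamma=\sum c_i\alpha_i\in\Phi$. Then every $c_i$ is $0$ or $\pm1$. If moreover $\sum\alpha_i\in\Phi$, then the nonzero $c_i$ all have the same sign.
\end{lemma}

\begin{proof}
The $\alpha_i$ form a basis of the intersection of $L$ with their span. If $c_i\neq0$, then exchanging $\alpha_i$ for $\gamma$ gives another basis, so $c_i=\pm1$. If $c_1=1$ and $c_2=-1$, then $\sum\alpha_i,\gamma,\alpha_3,\ldots,\alpha_m$ generate a sublattice of index two, so they cannot all lie in $\Phi$.
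\end{proof}

A {\em path to $\beta$} is a family $(\alpha_i,s_i)_{i\in I}$ in which the $\alpha_i$ are independent directions with sum $\beta$, and $s_i\in S_{\alpha_i}$. Its {\em length} is $|I|$ and its {\em value} is $\sum s_i$. Every flat is cut out by hyperplanes with independent directions, and $\beta$ is constant on the flat exactly when it lies in their span. Lemma \ref{signs} therefore gives the following criterion:
\begin{equation}\label{paths}
\text{$\beta$ is modular if and only if every path to $\beta$ has its value in $S_\beta$.}
\end{equation}

The next lemma will supply both our bundles and our deformations.

\begin{lemma}\label{family}
Let $(\alpha_j)_{j\in J}$ be a finite family of nonzero elements of $L$, let $B$ be a connected manifold, and let $g_j:B\to\Cs$ be smooth functions. Suppose that, for each $I\subs J$, the solvability in $T$ of the system $x(\alpha_j)=g_j(b)$, $j\in I$, does not depend on $b$. Then
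$$\{(x,b)\in T\times B\mid x(\alpha_j)\neq g_j(b)\text{ for all }j\in J\}$$
is a locally trivial smooth bundle over $B$.
\end{lemma}

\begin{proof}
We may assume that $B$ is a ball with center $b_0$, and write $g_j=g_j(b_0)e^{\ell_j}$ with $\ell_j(b_0)=0$. Let $I$ be solvable. For every integral relation $\sum_{j\in I}n_j\alpha_j=0$, the function $\sum n_j\ell_j$ takes values in $2\pi i\Z$, and hence vanishes. So there is a smooth map $u_I:B\to V^\C$ with $\alpha_j\circ u_I=\ell_j$ for all $j\in I$.

Let $Z_j\subs T\times B$ be the hypersurface $x(\alpha_j)=g_j(b)$, and let $U_I$ be the complement of $\bigcup_{j\notin I}Z_j$. The sets $U_I$ with $I$ solvable cover $T\times B$; let $\{\rho_I\}$ be a subordinate partition of unity. Identify the tangent spaces of $T$ with $V^\C$, and lift a tangent vector $\xi$ of $B$ to
$$\Big(\sum_I\rho_I\,du_I(\xi),\ \xi\Big).$$
Along $Z_j$ only the sets $I$ containing $j$ contribute, so this connection is tangent to every $Z_j$. Over a compact path in $B$, its first component is bounded in an invariant metric on $T$. Parallel transport therefore exists along every path and preserves each $Z_j$. Transport along the radii of $B$ gives the trivialization.
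\end{proof}

\begin{lemma}\label{bundle}
If $\beta$ is modular, then $x\mapsto x(\beta)$ makes $\T(\A)$ a locally trivial bundle over $\Cs\sm\{e^s\mid s\in S_\beta\}$, with fiber $\T(\A_t)$ for any $t\notin S_\beta$. In particular, $\T(\A)$ is aspherical if and only if $\T(\A_t)$ is.
\end{lemma}

\begin{proof}
Split $L=L'\oplus\Z\beta$. If $\alpha=\alpha'+k\beta$ is a direction other than $\pm\beta$, then on the fiber $x(\beta)=b$ the equation $x(\alpha)=e^s$ becomes $x(\alpha')=e^sb^{-k}$. Correspondingly, the hyperplane $\{\alpha=s\}$ contributes to $\A_t$ the hyperplane
\begin{equation}\label{slice}
\{\alpha'=s-kt\}.
\end{equation}
So the fiber over $e^t$ is $\T(\A_t)$.

Suppose that some of these equations have a common solution $x$ over a point $b$ of the base. Taking $\log|x|$ shows that the corresponding real hyperplanes meet in a flat $X$. If $\beta$ were constant on $X$, then some of these hyperplanes would form a path to $\beta$, and $b$ would be the exponential of its value. This is excluded by \eqref{paths}. So $\beta$ is nonconstant on $X$, and $\exp(X^\C)$ contains a solution over every point of the base. Lemma \ref{family} now applies. The last statement follows from the homotopy exact sequence, since the base is aspherical.
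\end{proof}

Let $\Lambda\subs\R$ be the group generated by the parameters of $\A$. For $\chi\in\Hom(\Lambda,\Cs)$, let $\T_\chi$ be the complement in $T$ of the hypersurfaces $x(\alpha)=\chi(s)$, where $s\in S_\alpha$.

\begin{lemma}\label{isotopy}
If $\chi$ is injective, then $\T_\chi$ is diffeomorphic to $\T(\A)$.
\end{lemma}

\begin{proof}
Since $\Cs$ is divisible, a system $x(\alpha_j)=\chi(s_j)$ is solvable if and only if $\chi(\sum n_js_j)=1$ for every integral relation $\sum n_j\alpha_j=0$. For each of the finitely many systems, it is enough to test a finite generating set of relations. Let $\Sigma$ be the finite set of nonzero numbers $\sum n_js_j$ that occur in these tests, and let $B$ be the set of characters that are different from $1$ at every element of $\Sigma$. Solvability is constant on $B$. Moreover, $B$ is Zariski open in the torus $\Hom(\Lambda,\Cs)$, hence connected. It contains every injective character, including $s\mapsto e^s$. Apply Lemma \ref{family}.
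\end{proof}

If $W$ is a subspace spanned by directions, let $\A_W$ consist of the hyperplanes whose directions lie in $W$. We regard it as an arrangement in $V/W^\perp$, with lattice $L\cap W$.

\begin{lemma}\label{span}
If $\T(\A)$ is aspherical, then so is $\T(\A_W)$.
\end{lemma}

\begin{proof}
It suffices to show that the restriction map $\T(\A)\to\T(\A_W)$ has a section over any compact set $K$, for then every sphere in $\T(\A_W)$ lifts. Extend the characters in $K$ by $1$ on a complement of $L\cap W$ in $L$. Choose $u\in W^\perp$ with $\alpha(u)\neq0$ for all $\alpha\in\Phi\sm W$, and multiply the extended characters by $\exp(Ru)$. As $R\to\infty$, the modulus $|x(\alpha)|$ tends uniformly to $0$ or $\infty$ for each such $\alpha$. For large $R$ we obtain a section.
\end{proof}

We come now to the second obstruction. It starts from a simplex bounded by hyperplanes of $\A$, which may be cut by any number of other hyperplanes. Lemma \ref{isotopy} allows us to move all of these out of the way.

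\begin{lemma}\label{simplex}
Suppose that $\T(\A)$ is aspherical. Let $\alpha_0,\ldots,\alpha_m$ be directions with sum zero, where $m\geq2$ and $\alpha_1,\ldots,\alpha_m$ are independent. Let $s_i\in S_{\alpha_i}$, and suppose that $h=\sum s_i$ is nonzero. Then $s_i+s_j\in S_{\alpha_i+\alpha_j}$ for some $i\neq j$.
\end{lemma}

\begin{proof}
Suppose that there is no such pair. By Lemma \ref{span} we may assume that $d=m$. After negating all the pairs $(\alpha_i,s_i)$ if necessary, and translating, we may also assume that $h>0$ and $s_1=\cdots=s_m=0$. The affine functions $y_i=s_i-\alpha_i$ have sum $h$, and the inequalities $y_0,\ldots,y_m>0$ define an open simplex $\Delta$.

Let $\A'\subs\A$ consist of the hyperplanes with parameter in $\Z h$; it includes the walls of $\Delta$. By Lemma \ref{signs}, every direction is, up to sign, a sum of some of $y_1,\ldots,y_m$. Such a sum lies strictly between $0$ and $h$ on $\Delta$. Hence $\Delta$ is a chamber of $\A'$, and each hyperplane of $\A'$ that meets its closure has an equation $\sum_{i\in J}y_i=0$, for a nonempty proper subset $J$ of $\{0,\ldots,m\}$. This hyperplane meets the relative interior of the face $y_i=y_j=0$ only if $J\subs\{i,j\}$, and we have assumed that $J=\{i,j\}$ does not occur. So each face of codimension two lies on exactly two hyperplanes of $\A'$. Fix a ball $D\subs V^\C$ containing the closure of $\Delta$. Then the $m+1$ meridians of $\Delta$ commute pairwise in $D\cap\M(\A')$.

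The group $\Lambda/\Z h$ is finitely generated and has cyclic torsion, so it embeds in the unit circle. Thus there is a unitary character $\chi_0$ of $\Lambda$ with kernel $\Z h$. For $\eps>0$, put
$$\chi(s)=\chi_0(s)\,e^{\eps s}.$$
This character is injective because its modulus is. For small $\eps$, the map $u\mapsto\exp(\eps u)$ embeds $D$ in $T$. The preimage of the hypersurface $x(\alpha)=\chi(s)$ is $D\cap\{\alpha=s\}$ if $s\in\Z h$, and is empty otherwise. So $D\cap\M(\A')$ embeds in $\T_\chi$. The function $x(\alpha_i)-\chi(s_i)$ is nowhere zero on $\T_\chi$, and it has winding number one on the $i^\text{th}$ meridian and zero on the others. The meridians therefore generate a copy of $\Z^{d+1}$ in $\pi_1(\T_\chi)$. By Lemma \ref{isotopy}, this contradicts \eqref{rank}.
\end{proof}

The rest of the argument is combinatorial. For the next three lemmas, assume that $\T(\A)$ is aspherical. Given a path $(\alpha_i,s_i)_{i\in I}$ and a nonempty subset $J\subs I$, put
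$$\alpha_J=\sum_{i\in J}\alpha_i,\qquad s_J=\sum_{i\in J}s_i,\qquad E_J=S_{\alpha_J}-s_J.$$
We write $E_i$ for $E_{\{i\}}$; this set always contains $0$. If $e\in E_J$, then replacing the terms indexed by $J$ with the single term $(\alpha_J,s_J+e)$ gives another path, whose value is greater by $e$. Call $J$ a {\em chord} if $|J|\geq2$ and $0\in E_J$. A chord shortens the path without changing its value.

\begin{lemma}\label{descent}
If a path has no chord and $|J|\geq2$, then
$$E_J\ \subs\ \bigcup_{i\in J}E_{J\sm\{i\}}.$$
Consequently $E_J\subs\bigcup_{i\in J}E_i$.
\end{lemma}

\begin{proof}
Let $e\in E_J$, so that $e\neq0$. Apply Lemma \ref{simplex} to the terms indexed by $J$, together with $(-\alpha_J,-s_J-e)$. The pair that it produces cannot lie in $J$, as it would be a chord. So the pair consists of the new term and some $i\in J$, which means that $e\in E_{J\sm\{i\}}$.
\end{proof}

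\begin{lemma}\label{range}
If $\beta$ is widest, then every path to $\beta$ has its value between $\min S_\beta$ and $\max S_\beta$.
\end{lemma}

\begin{proof}
Suppose that some path has value greater than $\max S_\beta$, and take a shortest one. Its length is at least two. By minimality, $E_J$ contains only negative numbers when $|J|\geq2$, so there is no chord. By Lemma \ref{descent}, the number $e=\min E_I$ lies in some $E_i$. Since $0\in E_i$ and $\max E_I<0$, we have
$$w(\alpha_i)\geq -e>\max E_I-e=w(\beta),$$
a contradiction. For the lower bound, replace $\beta$ by $-\beta$.
\end{proof}

\begin{lemma}\label{widest}
Every widest direction is modular.
\end{lemma}

\begin{proof}
Let $\beta$ be widest, and suppose that it is not modular. Among the paths to $\beta$ with value outside $S_\beta$, every shortest one is without chords and has length at least two. Fix a shortest one, $P=(\alpha_i,s_i)_{i\in I}$. Put $c=\max E_I$ and $c'=\min E_I$. Since $0\notin E_I$, Lemma \ref{range} gives $c'<0<c$. Applying the same lemma to the largest and smallest parameters in the directions $\alpha_i$, we find that
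\begin{equation}\label{sums}
\sum_{i\in I}\max E_i\leq c\qquad\text{and}\qquad\sum_{i\in I}\min E_i\geq c'.
\end{equation}
By Lemma \ref{descent}, there are indices $p$ and $q$ with $c\in E_p$ and $c'\in E_q$. Every $E_i$ contains $0$, so \eqref{sums} forces $\max E_i=0$ for $i\neq p$ and $\min E_i=0$ for $i\neq q$.

If $p=q$, then all the other $E_i$ are $\{0\}$, and Lemma \ref{descent} gives $E_I\cup\{0\}\subs E_p$. Then $\alpha_p$ is at least as wide as $\beta$ and has more parameters, contrary to the choice of $\beta$. So $p\neq q$, and
$$E_p\subs[0,c],\qquad E_q\subs[c',0],\qquad E_i=\{0\}\ \text{ for }i\neq p,q.$$

Let $e$ be the least positive element of $E_p$, and let $e'$ be the greatest negative element of $E_q$. Let $P'$ be the path obtained from $P$ by adding $e$ to $s_p$ and $e'$ to $s_q$. Since $e'<e+e'<e$, the number $e+e'$ is not a nonzero element of $E_p\cup E_q$. By Lemma \ref{descent}, it is not in $E_I$. So the value of $P'$ also lies outside $S_\beta$, and therefore $P'$ has no chord. Lemma \ref{descent} for $P'$ says that
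$$E_I-e-e'\ \subs\ (E_p-e)\cup(E_q-e').$$
The element $c-e-e'$ of the left side exceeds $c-e=\max(E_p-e)$, so it lies in $E_q-e'$. Thus $c-e\in E_q$, which forces $e=c$. In the same way $e'=c'$. Hence
$$E_p=\{0,c\}\qquad\text{and}\qquad E_q=\{c',0\}.$$

Repeated use of Lemma \ref{descent} for $P$ gives a two-element set $J$ with $c\in E_J$, and one further use shows that $p\in J$. If $q$ were not in $J$, then $J$ would be a chord of $P'$. So $c\in E_{\{p,q\}}$, and likewise $c'\in E_{\{p,q\}}$. On the other hand, $E_{\{p,q\}}$ is contained in $E_p\cup E_q$ and does not contain $0$. We conclude that
$$E_{\{p,q\}}=\{c',c\}.$$
Let $W$ be the span of $\alpha_p$ and $\alpha_q$. By Lemma \ref{signs}, the only directions in $W$ are $\pm\alpha_p$, $\pm\alpha_q$, and $\pm(\alpha_p+\alpha_q)$. So $\A_W$ is a translate of the arrangement in Example \ref{rectangle}, which contradicts Lemma \ref{span}.
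\end{proof}

Lemmas \ref{bundle} and \ref{widest} together give the last assertion of Theorem \ref{main}, and induction on $d$ then shows that (i) implies (ii). Since a torus is an iterated bundle of punctured lines, Lemma \ref{bundle} shows that (ii) implies (iii). Finally, (iii) implies (i) by the homotopy exact sequence. This proves the theorem, and it remains to deduce the corollaries.

\begin{proof}[Proof of Corollary \ref{comb}]
Two distinct hyperplanes are parallel exactly when they are disjoint. So the poset of flats determines the parallel classes, and which of them are modular. Let $\beta$ be modular and $t\notin S_\beta$. A flat meets $\{\beta=t\}$ if and only if it lies in no hyperplane of the class of $\beta$, and in that case it meets $\{\beta=t\}$ transversally. Intersection with $\{\beta=t\}$ therefore identifies the subposet of such flats with the poset of flats of $\A_t$. By induction, sliceability depends only on the poset.

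Now suppose that $\T(\A)$ is aspherical and $\A$ is nonempty, and let $\beta$ be widest. For a $\Q$-linear map $\phi:\R\to\R$, let $\phi\A$ be the arrangement with parameter sets $\phi(S_\alpha)$. We claim that $\T(\phi\A)$ is aspherical. By \eqref{paths}, $\beta$ is modular for $\phi\A$. Choose $t$ outside $\Q\Lambda$, and change $\phi$, keeping its values on $\Q\Lambda$, so that $\phi(t)\notin\phi(S_\beta)$. Formula \eqref{slice} gives $(\phi\A)_{\phi(t)}=\phi(\A_t)$, and the claim follows from Lemma \ref{bundle} by induction on $d$.

Let $H\in\A$. If $H=\{\beta=s\}$, then $\A^H=\phi(\A_t)$, where $t\notin\Q\Lambda$ and $\phi$ fixes $\Q\Lambda$ and sends $t$ to $s$. So $\T(\A^H)$ is aspherical by the claim, applied to $\A_t$. Otherwise $\beta$ restricts to a direction of $\A^H$, and this direction is modular because flats of $\A^H$ are flats of $\A$. For general $t$, the slice of $\A^H$ is the restriction of $\A_t$ to $H\cap\{\beta=t\}$. We conclude by induction on $d$ and Lemma \ref{bundle}.
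\end{proof}

\begin{proof}[Proof of Corollary \ref{hyperplanes}]
We may assume that $\Gamma$ is generated by the sets $\Gamma_{ij}$. Choose a subgroup $\Lambda\subs\R$ and an isomorphism $\chi:\Lambda\to\Gamma$. Let $\A$ be the arrangement in $\R^n$ with parameters $S_{ij}=\chi^{-1}(\Gamma_{ij})$ in the direction $e_i-e_j$. The complement of $\B$ is $\T_\chi$, which is diffeomorphic to $\T(\A)$ by Lemma \ref{isotopy}. Independent directions with sum $e_a-e_b$ are the edges of a simple directed path from $a$ to $b$, so (a) is condition \eqref{paths}. If $t\notin\Q\Lambda$ and no nonzero power of $\tau$ lies in $\Gamma$, then $t\mapsto\tau$ extends $\chi$ injectively, and the arrangement in (b) corresponds to $\A_t$. The criterion now follows from Theorem \ref{main} and Lemma \ref{bundle}.

A restriction of $\B$ to one of its hyperplanes is again of the form \eqref{gain}. It inherits asphericity by Corollary \ref{comb} if the hyperplane is $x_i=gx_j$, and by Lemma \ref{span} if the hyperplane is $x_i=0$. Iterating, we obtain the same for restrictions to all flats.

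Finally, suppose that $\B$ is $K(\pi,1)$ and that every $S_{ij}$ is nonempty. Call an index $v$ {\em simplicial} if $S_{iv}+S_{vj}\subs S_{ij}$ for all distinct $i,j\neq v$. We show by induction on $n$ that there is a simplicial index. This is trivial for $n\leq2$. Let $a,b$ satisfy (a) and (b). If $n=3$, the remaining index is simplicial. If $n\geq4$, take $t\notin\Q\Lambda$. In $\A_t$, the indices $a$ and $b$ are merged into a single index $*$, with
$$S_{i*}=S_{ib}\cup(S_{ia}+t).$$
By induction, $\A_t$ has a simplicial index $v$. It is not $*$, because $S_{i*}+S_{*j}$ is not contained in $\Lambda$. Comparing coefficients of $t$ in the inclusion $S_{iv}+S_{v*}\subs S_{i*}$ gives the required inclusions for the pairs $i,a$ and $i,b$. The one for $a,b$ is part of (a). So $v$ is simplicial for $\A$.

Forgetting $x_v$ is now a linear fibration with a punctured line as its fiber, since the punctures never collide. Its base is the complement of the arrangement \eqref{gain} on the other $n-1$ indices, which is aspherical by Lemma \ref{span}. By induction $\B$ is fiber-type, that is, supersolvable \cite{Te}. Conversely, supersolvable arrangements are $K(\pi,1)$ \cite{FR1,Te}.
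\end{proof}

\end{document}
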